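\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Defi}[The]{Definition}
\newtheorem{Exam}[The]{Example}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\t{\tau}
\def\A{\mathbf a}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A local Mikhalkin theorem for real plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In its local form, Hilbert's 16th problem asks how the real part of a smoothing of a real plane curve singularity can lie in a Milnor ball. For a real plane branch $(C,0)$ with Milnor number $2\delta$, this real part consists of one arc and at most $\delta$ ovals. Smoothings with $\delta$ ovals are called {\em $M$-smoothings}. Risler \cite{Ris} constructed them for every real branch, and Pecker \cite{Pec} obtained them by deforming the parametrization. For reducible germs they need not exist \cite{KOS}.

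In a toric surface, the $M$-curves in cyclically maximal position with respect to the toric divisors are called {\em Harnack curves}. Mikhalkin \cite{Mik} proved that the Newton polygon determines their topological type; Brugall\'e \cite{Bru} gave another proof. Their moduli space is even contractible, by the work of Kenyon and Okounkov \cite{KO} in the projective plane and of Olarte \cite{Ola} in general.

Gonz\'alez P\'erez and Risler \cite{GR} looked for a local counterpart. They showed that maximal position with respect to two axes does not determine the type of an $M$-smoothing. For a branch with $g$ characteristic exponents they introduced {\em multi-Harnack smoothings}. These are patchworking deformations of a prescribed algebraic shape, with parameters $t_1\ll\dots\ll t_g$, which induce a Harnack smoothing at each stage of a toric resolution. Their main theorem \cite[Theorem 8.4]{GR} asserts that these smoothings have a single topological type, determined by the complex equisingularity class. The hypothesis bears on the way the smoothing is built. Even for $g=1$ it covers only semi-quasi-homogeneous smoothings.

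Here we prove a rigidity theorem for {\em arbitrary} smoothings of any real branch. As in Mikhalkin's theorem, the hypothesis concerns only the real curve. Let $(n;\b_1,\dots,\b_g)$ be the characteristic of $C$ and let $\cL=(L_0,\dots,L_g)$ be a system of semi-roots; one may take the axes for $L_0$ and $L_1$. We call an $M$-smoothing {\em $\cL$-Harnack} if its arc, followed from the inside outwards, meets these curves in turn
\[
n,\quad \b_1,\quad \b_2-\b_1+1,\quad\dots,\quad \b_g-\b_{g-1}+1
\]
times (Definition \ref{def}). Every multi-Harnack smoothing has this property (Proposition \ref{multi}).

The main result is that the $\cL$-Harnack smoothings form exactly two deformation classes, each of them weakly contractible as a germ at $C$ (Theorem \ref{rigid}). Their ovals are never nested, and an explicit formula gives the number of ovals on each side of the arc (Theorem \ref{type}). The separation of the ovals into $g$ scales, which is built into the definition in \cite{GR}, becomes a consequence of the hypothesis. The conclusion can fail if one intersection point is dropped (Example \ref{sharp}).

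The formula also shows that the statement of \cite[Theorem 8.4]{GR} needs a correction. The equisingular branches $(y^2-x^3)^3=\pm x^{10}$ have multi-Harnack smoothings of different types, and the branch $(y^2-x^3)^3=x^{10}y$ has two types (Examples \ref{ex1} and \ref{ex2}). Corollary \ref{unique} determines the characteristics for which there is only one type. Reducible germs are not treated in this paper.

Two ideas come from the global theory. Labelling the ovals by the arguments of the coordinates on a half of the curve is in the spirit of \cite{Mik,KO,Bru}. Contracting the ovals while the points on the axes stay fixed is the method of \cite{KO}.

Sections \ref{notations} and \ref{prelim} are preparatory. Section \ref{structure} describes a single $\cL$-Harnack curve, and Section \ref{families} its behaviour in families. Section \ref{model} constructs a model. The main results and the examples are in Section \ref{last}.

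\section{Notations and definitions}\label{notations}

Let $(C,0)$ have the primitive real parametrization $x=\t^n$, $y=\eta(\t)$, with $n\ge2$. The line $x=0$ may be tangent to $C$. Put $e_0=n$. Let $c_k\t^{\b_k}$ be the first term of $\eta$ whose exponent is not divisible by $e_{k-1}$, and put $e_k=\gcd(e_{k-1},\b_k)$, until $e_g=1$. The letter $\zeta$ always denotes an $n$-th root of unity. The following formula is classical (see \cite{Zar}):
\begin{equation}\label{delta}
2\delta+n-1=\sum_{\zeta\ne1}\ord\bigl(\eta(\t)-\eta(\zeta\t)\bigr)=\sum_{k=1}^g(e_{k-1}-e_k)\b_k .
\end{equation}
We set $\a_1=0$ and $\a_k=\b_{k-1}-1$ for $k\ge2$. We set $\nu_0=n$ and $\nu_k=\b_k-\a_k$ for $k\ge1$. Let
\[
\Lambda_k=\{(j,l)\in\Z^2 \mid 0<j<e_{k-1},\ \ \a_kj<e_{k-1}l<\b_kj\}.
\]
By Pick's formula, $2\#\Lambda_k=(e_{k-1}-1)\nu_k-e_k-\gcd(\a_k,e_{k-1})+2$. The last gcd is $n$ for $k=1$ and $1$ otherwise. Hence (\ref{delta}) gives
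\begin{equation}\label{count}
\#\Lambda_1+\dots+\#\Lambda_g=\delta .
\end{equation}

A {\em system of semi-roots} $\cL$ consists of the line $L_0=\{x=0\}$ and of the images $L_k$ of maps $\t\mapsto(\t^n,\xi_k(\t))$, for $1\le k\le g$, where $\xi_k\in\R\{\t^{e_{k-1}}\}$ and $\ord(\eta-\xi_k)=\b_k$. Truncations of $\eta$ provide an example. We fix any such system.

Fix $R>0$ such that these series converge beyond $|\t|=R$ and such that, over $0<|x|\le R^n$, the curves $C$ and $L_k$ are smooth and disjoint. Let $\cP$ be the affine Banach space of real monic polynomials of degree $n$ in $y$ whose coefficients are holomorphic in $|x|<R^n$ and continuous up to the boundary. It contains the equation $f=\prod_{\t^n=x}(y-\eta(\t))$ of $C$. By Weierstrass preparation, any real deformation of $C$, with any number of parameters, is given for small $R$ by elements of $\cP$ tending to $f$. We therefore study all $F\in\cP$ near $f$.

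Let $X$ be the normalization of the curve $F=0$. It is connected and has one boundary circle. Its genus $\gamma$ satisfies
\begin{equation}\label{genus}
\gamma+\sum_P\delta_P=\delta ,
\end{equation}
where $P$ runs through the singular points of $F=0$. The real part of $X$ consists of an arc $\A$ and at most $\gamma$ ovals. We say that $X$ is {\em maximal} if there are $\gamma$ ovals.

\begin{Defi}\label{def}
We say that $F$ is an {\em $\cL$-Harnack curve} if $X$ is maximal and $\A$ contains disjoint subarcs $\A_0,\dots,\A_g$ such that:
\begin{enumerate}
\item[(i)] $\A_k$ meets $L_k$ in at least $\nu_k$ points, counted with multiplicity;
\item[(ii)] for $k\ge2$, the arc $\A_k$ does not lie between two of $\A_0,\dots,\A_{k-1}$.
\end{enumerate}
If moreover $F=0$ is non singular, $F$ is an {\em $\cL$-Harnack smoothing}.
\end{Defi}

Since $(C,L_0)_0=n$ and $(C,L_1)_0=\b_1$, for $g=1$ this is maximal position with respect to two axes. The ends of $\A$ are close to the points $\t=\pm R$ of $C$. For $k\ge1$ we put $\e_k=1$ if $\A_k$ lies between $\A_0$ and the end $-R$, and $\e_k=-1$ otherwise. We call $\e_g$ the {\em sign} of $F$. By Proposition \ref{neck}, these signs do not depend on the choice of the subarcs.

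Replacing $\t$ by $-\t$ changes every $\e_i$ into $-\e_i$ and $c_i$ into $(-1)^{\b_i}c_i$. When working with one index $k$, we may thus {\em normalize} so that $\e_k=1$.

\section{Two lemmas on curves near a branch}\label{prelim}

\begin{Lem}\label{slit}
Suppose that $X$ is maximal and that the $n$ zeroes of $x$ lie on $\A$. Then $\t=x^{1/n}$ maps the interior of a half $X^+$ of $X$ conformally onto the half disc $\{|\t|<R,\ \im\t>0\}$ with finitely many segments removed. These segments are disjoint and lie on the rays $\arg\t=j\pi/n$, for $0<j<n$. There is one for each oval, and the others issue from $0$.
\end{Lem}
{\em Proof.} By maximality, the real part cuts $X$ into two discs with $\gamma$ holes. Parametrize $\partial X$ by $\t$ so that $y$ is close to $\eta(\t)$, and let $X^+$ be the closed half containing the upper half circle. The function $x$ has no zero inside $X^+$ and has constant argument on each oval. Hence $\t$ extends to $X^+$. Along $\A$, the argument of $x$ increases by $m\pi$ at each zero of order $m$, from $0$ to $n\pi$. So $\t(\partial X^+)$ consists of the boundary of the half disc, traversed once, and of radial segments traversed back and forth. The argument principle gives the result. $\Box$

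\medskip
Each of the $n-1$ rays carries an {\em attached slit} issuing from $0$, possibly of length zero. The images of the ovals are the {\em closed slits}. Any other point of these rays at which $y$ is real is counted as a closed slit of length zero. Such a point of $X$ has the same image in $\C^2$ as its conjugate.

We view $y$ as a function of $\t$, extended by reflection to the lower half disc. It is real on both sides of each slit. The ends of the slits lie over $0$ or over zeroes of the discriminant of $F$. So, as $F\to f$, the slits tend to $0$ and $y\to\eta$ uniformly away from $0$.

Put $K=2\delta+n-1+\b_g$. The semigroup of $C$ has $\delta$ gaps, all smaller than $2\delta$ (see \cite{Zar}). For each of its elements smaller than $K$, choose a real polynomial, of degree less than $n$ in $y$, having this order on $C$. These polynomials span a space $V$ with
\begin{equation}\label{dim}
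\dim V=\delta+n-1+\b_g .
\end{equation}

\begin{Lem}\label{zeroes}
If $r>0$ is small and $F$ is then close enough to $f$, every non zero $Q\in V$ has fewer than $K$ zeroes on $X\cap\{|x|\le r^n\}$.
\end{Lem}
{\em Proof.} Every non zero $Q\in V$ has order less than $K$ on $C$. By Hurwitz's theorem and the compactness of the unit sphere of $V$, for small $r$ all of them have fewer than $K$ zeroes on $C$ in $|\t|\le2r$. Given unit vectors $Q_i\to Q$ and curves $F_i\to f$, apply the argument principle on a circle of radius between $r$ and $2r$ on which $Q|_C$ does not vanish. $\Box$

\section{The structure of $\cL$-Harnack curves}\label{structure}

We fix constants in the following order. First, $\l>0$ is small in terms of the characteristic; in Proposition \ref{neck} the constants in $O(\cdot)$ depend only on the characteristic. Next, $r<1$ is as in Lemma \ref{zeroes}, is smaller than every $\l^2|c_{k-1}/c_k|$, and satisfies
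\begin{equation}\label{small}
\Bigl|\log\frac{\xi-\xi_k}{c_k\t^{\b_k}}\Bigr|<\frac{\l^2}2\quad\text{for } |\t|\le r \text{ and } \xi\in\{\xi_{k+1},\dots,\xi_g,\eta\}.
\end{equation}
We put
\[
Y_k=y-\xi_k(\t),\qquad w_k=\log\bigl(Y_k/c_k\t^{\b_k}\bigr).
\]
Finally, $U_0$ is a small open ball about $f$. For $F\in U_0$ we require that Lemma \ref{zeroes} hold, that the slits and the points on the curves $L_k$ lie in $|\t|<r$, and that $|w_k|\le\l^2$ on $|\t|=r$. This last condition fixes the logarithm. We denote by $\cH$ the set of $\cL$-Harnack curves in $U_0$.

\subsection{Separation of the scales}

\begin{Pro}\label{neck}
Let $F\in\cH$. There are radii $0=r_0<r_1<\dots<r_g<r$ such that the following holds on $D_k=X^+\cap\{r_{k-1}\le|\t|\le r\}$, for $1\le k\le g$.
\begin{enumerate}
\item[(i)] The slits of $D_k$ lie on the rays $\arg\t\in(\pi/e_{k-1})\Z$. The points of $D_k$ on $L_k$, the zeroes of $Y_k$ in $D_k$ and the points of $\A_k\cap L_k$ are the same $\nu_k$ points, counted with multiplicity. We call them the {\em marked points of depth $k$}.
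\item[(ii)] The function $w_k$ is single valued on $D_k$, off the zeroes of $xY_k$. It is real at every real $\t$ which is not between $0$ and a marked point of depth $k$.
\item[(iii)] The radius $r_k$ is the only one with $w_k(\e_kr_k)=\l$. The half annulus $r_k/2\le|\t|\le2r_k$ lies in $D_k$ and meets no slit, and on it
\[
w_k=\e_k\l r_k\t^{-1}(1+O(\l)).
\]
Moreover $|w_k|<2\l$ for $|\t|\ge r_k$, and $|w_k|>\l/2$ for $|\t|\le r_k$.
\item[(iv)] If $k\ge2$ then
\begin{equation}\label{signs}
\e_{k-1}=\e_k^{\nu_k}\sgn(c_{k-1}c_k).
\end{equation}
\end{enumerate}
\end{Pro}
{\em Proof.} We argue by induction on $k$, and normalize so that $\e_k=1$.

{\em Step 1: the marked points.} Let $k\ge2$. On a slit of $D_k$ we have $\im w_{k-1}\in(\pi/n)\Z$ and $|w_{k-1}|<2\l$, so $w_{k-1}$ is real there. Then $\t^{\b_{k-1}}$ and $\t^{e_{k-2}}$ are real, and so is $\t^{e_{k-1}}$. Hence $Y_k$ is real on the slits of $D_k$. By (\ref{small}), $Y_k=c_{k-1}\t^{\b_{k-1}}(e^{w_{k-1}}-1+O(\l^2))$. It follows that
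\begin{equation}\label{inner}
Y_k=\e_{k-1}c_{k-1}\l r_{k-1}\,\t^{\a_k}(1+O(\l))\quad\text{for } r_{k-1}/2\le|\t|\le2r_{k-1}.
\end{equation}

Consider a point on $L_k$ which belongs to $\A_k$ or to $D_k$. There $y=\xi_k(\zeta\t)$ for some $\zeta$. We claim that the point lies in $D_i$ and that $\zeta^{e_{i-1}}=1$, for every $i\le k$. This is clear for $i=1$. Assume it for some $i<k$. Then $\xi_i(\zeta\t)=\xi_i(\t)$, so (\ref{small}) gives $e^{w_i}=\zeta^{\b_i}e^{o}$ with $|o|<\l^2$. We also have $|\im w_i|<2\l$. For a point of $\A_k$ this follows from (ii) and Definition \ref{def} (ii), and for a point of $D_k$ from (iii). Therefore $\zeta^{\b_i}=1$ and $w_i=o$, whence $|\t|>r_i$. This proves the claim. In particular the point is a zero of $Y_k$ in $D_k$, of order equal to the intersection multiplicity.

The function $Y_k$ extends by reflection to the union of $D_k$ and its conjugate in $X$. Its winding number is $\b_k$ on $|\t|=r$ and, if $k\ge2$, it is $\a_k$ on $|\t|=r_{k-1}$. So it has exactly $\nu_k$ zeroes, and $\A_k$ accounts for all of them. This proves (i).

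Both $Y_k$ and $\t$ have constant argument on each oval of $D_k$, which gives (ii). Since $w_k(r_{k-1})$ is real, (\ref{inner}) gives (iv).

{\em Step 2: the function $w=w_k$ is injective over a half annulus.} Put $\kappa=\pi/n$. Let $I_+$ be the positive real segment of $D_k$, and let $I_-$ be the segment from $-r$ to the outermost marked point. The boundary values of $w$ are as follows.
\begin{itemize}
\item On $|\t|=r$ we have $|w|\le\l^2$.
\item On the real boundary, $\im w$ is piecewise constant with values in $\kappa\Z$. It is zero on $I_\pm$, and negative on the rest of the negative axis and on the attached slits.
\item $\re w$ tends to $-\infty$ at the marked points and to $+\infty$ at the zeroes of $x$.
\item If $k\ge2$, then (\ref{inner}) and $\nu_k\ge2$ give $|e^w|\ge1/(2\l)$ on $|\t|=r_{k-1}$. Hence $\re w>\kappa$ there. By Cauchy's estimate, the derivative of $\im w$ with respect to $\arg\t$ is $-\nu_k+O(\l)$. Hence $\im w\le0$ there.
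\end{itemize}
Remove from $H=\{|w|>\l^2,\ \im w>0\}$ the images of the ovals, which are bounded horizontal segments. What remains is connected, and $w$ is proper over it. The degree is zero because $\im w$ is bounded. Since $w$ is open, $w(D_k)$ does not meet $H$.

Consequently $w$ takes no real value of modulus greater than $\l^2$ inside $D_k$. At a point of the real boundary where it takes such a value, $dw\ne0$ and $w$ decreases along the oriented boundary. No oval contains such a point, as one sees at the extrema of $w$ on the oval. Each value in $(\l^2,\kappa)$ is thus taken exactly once, on $I_+$, and each value in $(-\kappa,-\l^2)$ exactly once, on $I_-$. No other boundary point is mapped to
\[
S=\{\l^2<|w|<\kappa,\ \im w\le0\}.
\]
So $w$ has degree one over $S$, and $w^{-1}(S)$ meets no slit. Let $\t=\varphi(w)$ be the inverse function on $S$.

{\em Step 3: the estimate.} The function $\psi=\log(w\varphi(w))$ is real on the two real segments of $S$, and $|\im\psi|<\pi$. It extends by reflection to a Laurent series $\sum\psi_mw^m$ with real coefficients. The Fourier coefficients of $\im\psi$ give $|\psi_mt^m-\psi_{-m}t^{-m}|\le2\pi$ for $m\ge1$ and $\l^2<t<\kappa$. Letting $t$ tend to both ends, we get $|\psi_m|\le4\pi\kappa^{-m}$ and $|\psi_{-m}|\le4\pi\l^{2m}$. With $r_k=\varphi(\l)$, this yields
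\[
\varphi(w)=\l r_kw^{-1}(1+O(\l))\quad\text{for }\l/4\le|w|\le4\l .
\]
For $\l/4\le t\le4\l$, the set $|w|=t$ is therefore a single arc from $I_+$ to $I_-$, close to the half circle of radius $\l r_k/t$. We have $|w|<t$ outside this arc and $|w|>t$ inside. This proves (iii). $\Box$

\subsection{Labelling of the ovals}

A slit has {\em depth $k$} if it lies between the radii $r_{k-1}$ and $r_k$. The attached slits have depth $1$. With the normalization $\e_k=1$, put $A_k=\b_k\arg\t+\im w_k$. This is an argument of $Y_k/c_k$. It is constant on each slit of $D_k$, hence continuous along each ray.

\begin{Pro}\label{label}
Let $F\in\cH$ and $(j,l)\in\Lambda_k$. On the ray $\arg\t=j\pi/e_{k-1}$, between the radii $r_{k-1}$ and $r_k$, the set $A_k=l\pi$ is a single closed slit. These $\delta$ slits are all the closed slits. The only singular points of $F=0$ are solitary nodes, one for each closed slit of length zero.
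\end{Pro}
{\em Proof.} Put $\theta=j\pi/e_{k-1}$. On this ray, $A_k=\b_k\theta+O(\l)$ at radius $r_k$. If $k\ge2$, then $A_k=\a_k\theta+O(\l)$ at radius $r_{k-1}$, by (\ref{inner}). If $k=1$, then $A_1=0$ on the attached slit. So $A_k$ takes the value $l\pi$ in between. At such a point $y$ is real, so the point lies on a closed slit. By (\ref{count}) we obtain at least $\delta$ distinct closed slits.

Exactly $\gamma$ closed slits have positive length. If $m\ge1$ closed slits of length zero are mapped to a point $P$, then $\delta_P\ge m(2m-1)\ge m$. The equality $\delta_P=m$ holds only if $m=1$ and $P$ is a solitary node. All the assertions now follow from (\ref{genus}). $\Box$

\subsection{Size of the scales}

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive factors bounded independently of the curves in $\cH$.

\begin{Pro}\label{size}
Let $\ell_k$ be the largest of the moduli of the marked points of depth $k$ and of the lengths of the slits of depth $k$. Then
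\[
r_k\asymp\ell_k,\qquad\text{and}\qquad r_{k-1}\asymp\prod|z|\quad\text{if }k\ge2,
\]
where $z$ runs through the marked points of depth $k$, with multiplicity.
\end{Pro}
{\em Proof.} Normalize so that $\e_k=1$. Clearly $r_{k-1}<\ell_k\le r_k$. By Proposition \ref{label} and the maximum principle, $\im w_k$ is bounded independently of $F$.

Suppose that $\ell_k/r_k\to0$ along a sequence in $\cH$. The functions $w_k(r_k\t)$ are holomorphic on $\ell_k/r_k<|\t|<2$, off a bounded number of segments whose lengths tend to zero. They take the value $\l$ at $1$. A subsequence converges off a finite set. The limit has bounded imaginary part, so it extends holomorphically to $|\t|<2$. But its integral along $|\t|=1$ is $2\pi i\l(1+O(\l))\ne0$, a contradiction.

For $k\ge2$, integrate the closed form $\im(w_k\,d\t/\t)$ along $\partial D_k$. The slits contribute zero. At a negative $\t$, the value of $-\im w_k/\pi$ is the number of marked points with $|z|>|\t|$. So the mean of $\re w_k$ on $|\t|=r_{k-1}$ exceeds its mean on $|\t|=r$ by $\sum\log(|z|/r_{k-1})$. By (\ref{inner}), $|e^{w_k}|\asymp r_{k-1}^{1-\nu_k}$ on the first circle, while $|e^{w_k}|\asymp1$ on the second. The second estimate follows. $\Box$

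\medskip
In particular $r_g\to0$ when $F\to f$. The next lemma is a partial converse.

\begin{Lem}\label{tail}
Suppose that $r_g\to0$ along a sequence in $\cH$. Then a subsequence of the functions $y$ converges on $0<|\t|<R$ to a holomorphic function $p=\eta+O(\t^{\b_g})$.
\end{Lem}
{\em Proof.} These functions are uniformly bounded, and holomorphic for $|\t|>r_g$. By Proposition \ref{neck} (iii), they satisfy $|y-\xi_g|\le e^{2\l}|c_g\t^{\b_g}|$ for $r_g\le|\t|\le r$. $\Box$

\section{Limits and perturbations of $\cL$-Harnack curves}\label{families}

\begin{Lem}\label{closed}
Let $F_i\in\cH$ converge to $F\in U_0$, with $F(0,0)\ne0$. Then $F\in\cH$. The signs, the marked points and the labelled slits of $F_i$ converge to those of $F$.
\end{Lem}
{\em Proof.} Since $F(0,0)\neq0$, the marked points of depth $1$ stay away from $0$, and so does $r_1$. Passing to a subsequence, we may assume that the signs are constant and that the radii, marked points and slits converge. We may also assume that the functions $y$ converge off the limit slits.

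We first show that the limit slits on each ray are disjoint. Slits of different depths are separated by the half annuli of Proposition \ref{neck}. Suppose that the gap between two consecutive slits of depth $k$, one of which may be attached, shrinks to a point $\t_0$. The fibres of $x$ on $F=0$ are finite, so we may assume that the image of the gap in $\C^2$ tends to a single point $P$. By Proposition \ref{label}, $Y_k$ has opposite signs at the two ends of the gap. Hence $P\in L_k$. Also $\t_0\ne0$, since $F(0,0)\ne0$.

Let $m\ge1$ be the intersection number of $F=0$ and $L_k$ at $P$. By Proposition \ref{neck} (i), the $m$ points of $\{F_i=0\}\cap L_k$ which tend to $P$ are marked. Their coordinates $\t$ tend to a real number $z\ne0$, near which the functions $y$ converge uniformly. The graph of the limit is a real branch of $F=0$ at $P$, and it already has contact $m$ with $L_k$. So it is the only branch at $P$, and $\partial_yF(P)\ne0$. Near $P$, the curves $F_i=0$ are then graphs of real functions of $x$. This is impossible, because $x$ is real and $y$ is not real along the gap.

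By the reflection principle, the limit function $y$ is real on both sides of the limit slits. So $x$ and $y$ are holomorphic on the double of the limit slit domain along its real boundary. They map it with degree one onto $F=0$. This double is therefore $X$, and it is maximal. The limits of the marked points provide the arcs of Definition \ref{def}. Thus $F\in\cH$.

By induction on $k$, the functions $w_k$ and the radii $r_k$ converge to those of $F$. Along its ray, $A_k-l\pi$ changes sign only at the slit labelled $(j,l)$. Hence the labels are preserved in the limit. $\Box$

\medskip
Every $F\in\cH$ satisfies $F(0,0)\ne0$, because $\A_0$ and $\A_1$ are disjoint. So all these data are continuous on $\cH$. Let $\cS\subset\cH$ be the set of smoothings. Let $\cS^\circ\subset\cS$ consist of those transversal to $L_0$, that is, of those whose $\delta+n-1$ slits all have positive length.

\begin{Lem}\label{local}
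For every open $U\subset U_0$, the inclusions $\cS^\circ\cap U\subset\cS\cap U\subset\cH\cap U$ are weak homotopy equivalences with dense image.
\end{Lem}
{\em Proof.} Let $F\in\cH$. To $G$ near $F$ we associate its critical values near the nodes of $F$. We also associate to it the Weierstrass polynomials of $G|_{L_k}$ at the marked points of depth $k$ of $F$, and those of $G|_{L_0}$ at the points of $F$ on $L_0$. The resulting map is a submersion at $F$. Indeed, finitely many jets at distinct real points are realized by a real polynomial, and division by $F$ does not alter the jets in question.

By Proposition \ref{label} and Lemma \ref{closed}, $G$ belongs to $\cH$ if and only if each node persists or opens into an oval, and all these Weierstrass polynomials have only real roots. Parametrize real-rooted polynomials by their ordered roots. Then $\cH$ is locally homeomorphic to a convex set, in which $\cS$ and $\cS^\circ$ are dense convex subsets. So each inclusion is a weak equivalence over every member of a basis of open sets. Such a map is a weak equivalence, by \cite[Theorem 6]{McC}. $\Box$

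\section{A rational model}\label{model}

The arc $\A$ cuts the strip $[-R^n,R^n]\times\R$ into two {\em sides}. We label them $+1$ and $-1$ by the sign of $F$ next to the arc. Given $\e=\pm1$, define $\e_g=\e$ and $\e_{g-1},\dots,\e_1$ by (\ref{signs}). If $n$ is even, let $\b_m$ be the first odd characteristic exponent. Put
\begin{equation}\label{u}
u_k=\begin{cases}
-\e_k^{\b_k}\sgn(c_k)&\text{if $n$ is odd},\\
1&\text{if $e_{k-1}$ is even},\\
-\e_k^{\b_k+1}\sgn(c_kc_m)&\text{if $n$ is even and $e_{k-1}$ is odd}.
\end{cases}
\end{equation}
We call $(j,l)\in\Lambda_k$ {\em exceptional} if $j\equiv e_{k-1}$ and $l\equiv n+e_{k-1}$ modulo $2$.

Deformations of a branch with $\delta$ solitary nodes go back to \cite{Pec}. The one below is a one-variable instance of Viro's patchworking.

\begin{Pro}\label{rational}
For each sign $\e$ there are curves $x=\t^n$, $y=p(\t)$ in $\cH$, of sign $\e$ and arbitrarily close to $C$, with $\delta$ solitary nodes indexed by the sets $\Lambda_k$. The node indexed by $(j,l)\in\Lambda_k$ lies on the side $-u_k$ if $(j,l)$ is exceptional, and on the side $u_k$ otherwise.
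\end{Pro}
{\em Proof.} Put $P_k(\t)=\t^{\a_k}(\t+1)\cdots(\t+\nu_k)$. Take a small real $z_g$ of sign $\e$, and define $z_{g-1},\dots,z_1$ by
\[
\tfrac12\nu_k(\nu_k+1)\,c_kz_k=\nu_{k+1}!\;c_{k+1}z_{k+1}^{\nu_{k+1}} .
\]
For $\a_k\le i<\b_k$, let $b_i$ be the coefficient of $\t^i$ in $c_kz_k^{\b_k}P_k(\t/z_k)$. The relation above says that the two definitions of $b_{\b_k-1}$ agree. Set $p=\eta+\sum_{i<\b_g}b_i\t^i$.

As $z_g\to0$, all the $b_i$ tend to zero and $z_{k-1}=o(z_k)$. Hence $b_i/b_{i+1}=o(z_k)$ for $i<\a_k$. It follows that
\begin{equation}\label{limit}
(p-\xi_k)(z_k\t)\big/c_kz_k^{\b_k}\longrightarrow P_k(\t)
\end{equation}
locally uniformly on $\C$. So $p-\xi_k$ has simple real zeroes near $-z_k,\dots,-\nu_kz_k$. The curve therefore belongs to $\cH$, with $\e_k=\sgn z_k$.

Fix $k$, normalize so that $z_k>0$, and write $e=e_{k-1}$. On the ray of argument $\theta=j\pi/e$, the argument of $P_k$ increases strictly from $\a_k\theta$ to $\b_k\theta$. By (\ref{limit}), each $(j,l)\in\Lambda_k$ gives a point $\t_0=s\exp(i\theta)$, with $s$ comparable to $z_k$, at which $Y_k$ is real and has the sign of $(-1)^lc_k$. These are the $\delta$ nodes. On every upper half circle about $0$, $|P_k|$ is a strictly decreasing function of the argument. Hence
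\begin{equation}\label{order}
|Y_k(-s)|<|Y_k(\t_0)|<\sgn(c_k)\,Y_k(s).
\end{equation}

In $F=\prod_{t^n=x}(y-p(t))$, conjugate factors have a non negative product. So the side of the node is the product of the signs of $p(\t_0)-p(t)$, over those $t=\pm s$ with $t^n=\t_0^n$. There are two kinds of factors.
\begin{itemize}
\item If $t^e=\t_0^e$, the factor is $Y_k(\t_0)-Y_k(t)$. By (\ref{order}), it has the sign of $-c_k$ for $t=s$, and of $(-1)^lc_k$ for $t=-s$.
\item If $t^e=-\t_0^e$, then $n/e$ is even. The factor has the sign of its leading term $-2c_it^{\b_i}$, where $i<k$ is the first index with $\b_i/e$ odd.
\end{itemize}

If $n$ is odd, there is one factor, of the first kind, with $t=(-1)^js$. The side is $-\sgn c_k$, unless $j$ is odd and $l$ is even.

If $e$ and $j$ are even, there are two factors of the first kind, and the side is $-(-1)^l$. If $e$ is even and $j$ is odd, there is either no factor or two factors of the second kind with equal signs. The side is then $1$.

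If $n$ is even and $e$ is odd, then $t=(-1)^js$ is of the first kind and $-t$ is of the second kind, with $i=m$. The side is $-\sgn(c_kc_m)$, unless $j$ and $l$ are both odd.

Undoing the normalization replaces $c_i$ by $\e_k^{\b_i}c_i$, which gives (\ref{u}). $\Box$

\section{$\cL$-Harnack smoothings of a real plane branch}\label{last}

\subsection{Existence and rigidity}

Denote by $\cS_\e$ the set of $\cL$-Harnack smoothings of sign $\e$. By Lemma \ref{closed}, it is open and closed in $\cS$.

\begin{The}\label{rigid}
Let $(C,0)$ be a real plane branch, let $\cL$ be a system of semi-roots and let $\e=\pm1$.
\begin{enumerate}
\item[(i)] The set $\cS_\e$ meets every neighbourhood of $f$.
\item[(ii)] Every neighbourhood $U$ of $f$ contains a neighbourhood $U'$ such that any continuous map from a sphere, of any dimension, to $\cS_\e\cap U'$ is null-homotopic in $\cS_\e\cap U$.
\end{enumerate}
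In particular, two $\cL$-Harnack smoothings close to $C$ are joined by a path of $\cL$-Harnack smoothings if and only if they have the same sign.
\end{The}
{\em Proof.} Assertion (i) follows from Proposition \ref{rational} and Lemma \ref{local}.

For (ii), we may take for $U$ an open ball about $f$ whose closure lies in $U_0$. By Lemma \ref{local}, it suffices to contract $\cS^\circ\cap\cS_\e\cap U'$ to a point inside $\cH\cap U$.

Given $F\in\cH$, discard one marked point of least modulus in each depth $k\ge2$. We call the remaining $\b_g$ marked points the {\em base points} of $F$. They depend continuously on $F$. A curve $G$ {\em passes through} them if, for each $k$, the function $G(\t^n,\xi_k(\t))$ vanishes at those of depth $k$, with multiplicities. If $G\in U_0$ does so, then $G(0,0)\ne0$, because the base points of depth $1$ are all its $\b_1$ points on $L_1$. Lemma \ref{closed} thus applies to all the limits taken below.

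{\em Step 1: the lengths of the slits are local coordinates.} Let $G\in\cS^\circ$ have the base points among its marked points. On $G+V$, consider the $\b_g$ affine equations for passing through the base points, together with the lengths of the $\delta+n-1$ slits. The ends of the slits, other than $0$, are simple critical points of $x$. So the lengths are analytic near $G$. In the direction $Q\in V$, the derivative of a critical value of $x$ is $-Q/\partial_xG$.

Let $Q$ annihilate all the differentials. Then $Q|_X$ has $\b_g$ zeroes at the base points and $n-1$ zeroes at the ends of the attached slits. On an oval, $\partial_xG$ has opposite signs at the two extrema of $x$. Since the length of the slit is stationary, $Q$ either vanishes at both extrema or has opposite signs there. So $Q$ has two zeroes on each oval, and $K$ zeroes in all. By Lemma \ref{zeroes}, $Q=0$. By (\ref{dim}), our functions are local coordinates on $G+V$.

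A curve near $G$ which passes through the base points is again in $\cS^\circ$. Indeed, $Y_k$ has $\nu_k$ zeroes near the old marked points. All but at most one of them are base points, so all of them are real.

{\em Step 2: contraction of the slits.} Let $F\in\cS^\circ$ be close to $f$. For $s$ decreasing from $1$, Step 1 defines a path $G_s\in(F+V)\cap\cS^\circ$ with $G_1=F$. These curves pass through the base points of $F$, and their slits are $s$ times as long as those of $F$.

As long as the path exists, we have $r_k(G_s)\lesssim r_k(F)$ for all $k$. For $k=1$ this is the first estimate of Proposition \ref{size}. Assume it for $k-1$. By the second estimate, the modulus of the one moving marked point of depth $k$ is at most a constant times its initial value. The first estimate then gives the claim for $k$.

If $F$ is close enough to $f$, the path stays in any prescribed smaller ball about $f$. Otherwise there would be $F_i\to f$, and curves on the corresponding paths converging to $f+v$ with $0\ne v\in V$. Their radii $r_g$ tend to zero. By Lemma \ref{tail}, $f+v=\prod_\zeta(y-p(\zeta\t))$ with $p=\eta+O(\t^{\b_g})$. By (\ref{delta}),
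\[
v(\t^n,\eta(\t))=\prod_\zeta\bigl(\eta(\t)-p(\zeta\t)\bigr)
\]
has order at least $K$. This contradicts the definition of $V$.

Since $V$ has finite dimension, Lemma \ref{closed} and Step 1 now show that $G_s$ exists for all $0<s\le1$, and is continuous in $(F,s)$.

Consider a cluster point of this family at $(F,0)$. It is a curve of $(F+V)\cap\cH$ which has the base points of $F$ among its marked points, and whose slits all have length zero. So it has the form $x=\t^n$, $y=p(\t)$. There is only one such curve close to $f$. Indeed, let $p$ and $\tilde p$ define two of them. The difference of their equations lies in $V$, and on the first curve it equals $\prod_\zeta(p(\t)-\tilde p(\zeta\t))$. The factor $\zeta=1$ vanishes at the $\b_g$ base points. By Rouch\'e's theorem and (\ref{delta}), the other factors have $2\delta+n-1$ zeroes in $|\t|<r$. So the difference is zero, by Lemma \ref{zeroes}.

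The homotopy therefore extends continuously to $s=0$. The resulting functions $p$ tend to $\eta$ as $F\to f$.

{\em Step 3: contraction of the rational curves.} Let $p_0$ be one of these functions. Let $p_1$ be a fixed function close to $\eta$, given by Proposition \ref{rational} for the sign $\e$. By (\ref{signs}), the two curves have the same signs $\e_k$. Order their base points $z_i(0)$ and $z_i(1)$ by modulus. Let $z_i(s)$ have the same sign as these and modulus $|z_i(0)|^{1-s}|z_i(1)|^s$. Points of different depths remain distinct.

By Hermite interpolation, there is a unique polynomial $q_s$ of degree less than $\b_g$ such that
\[
p_s=(1-s)p_0+sp_1+q_s
\]
agrees with $\xi_k$ at the points $z_i(s)$ of depth $k$, with multiplicities, for all $k$. It is continuous in $(p_0,s)$, and $q_0=q_1=0$.

Consider the condition that the curve $y=p_s(\t)$ belongs to $\cH$ and has the $z_i(s)$ among its marked points. As long as the curve stays in $U_0$, this condition is open in $s$, as in Step 1, and closed, by Lemma \ref{closed}. So it holds. The induction of Step 2, based on Proposition \ref{size}, gives
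\[
r_k(p_s)\lesssim r_k(p_0)^{1-s}\,r_k(p_1)^s .
\]

Suppose that the path reached $\partial U$ for a sequence of pairs $p_0,p_1$ tending to $\eta$. At the first such moment the polynomials $q_s$ are bounded, and we may assume that they converge to some $q$. Then $q\ne0$. But Lemma \ref{tail} gives $q=O(\t^{\b_g})$, which is impossible since $\deg q<\b_g$. Hence the path stays in $\cH\cap U$ for $0\le s\le1$, if $U'$ is small enough. $\Box$

\subsection{The topological type of an $\cL$-Harnack smoothing}

Let $d_k$ be the number of non exceptional points of $\Lambda_k$ minus the number of exceptional ones. It depends only on the characteristic.

\begin{The}\label{type}
Let $F$ be an $\cL$-Harnack smoothing close to $C$. Then no two of its ovals are nested. The numbers $N_+$ and $N_-$ of ovals on the two sides of the arc satisfy
\[
N_++N_-=\delta,\qquad N_+-N_-=\sum_{k=1}^gu_kd_k ,
\]
where $u_k$ is given by {\rm(\ref{signs})} and {\rm(\ref{u})}. The topological type is thus determined by the characteristic, the signs of $c_1,\dots,c_g$ and the sign of $F$. It does not depend on $\cL$.
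\end{The}
{\em Proof.} By Theorem \ref{rigid}, $F$ is isotopic to the smoothing obtained from the curve of Proposition \ref{rational} by opening each node into a small oval. $\Box$

\begin{Cor}\label{unique}
Cut the sequence $1,\dots,g$ into blocks, after each $k<g$ such that $\b_k\not\equiv n$ modulo $2$. The $\cL$-Harnack smoothings of all real branches of characteristic $(n;\b_1,\dots,\b_g)$ have one and the same topological type if and only if at most one block has a non zero sum $\sum d_k$. This holds in particular if $g=1$.
\end{Cor}
{\em Proof.} The type determines, and is determined by, $|N_+-N_-|$. We compute $u_ku_{k+1}$ from (\ref{signs}) and (\ref{u}). If $n$ is odd, it equals $(\e_k\e_{k+1})^{\b_k+1}$. If $n$ is even, it equals $1$ for $k<m$, it equals $-\e_m\e_{m+1}$ for $k=m$, and it equals $(\e_k\e_{k+1})^{\b_k}$ for $k>m$. So $u_k$ is constant on each block. All sequences $(\e_k)$ occur for suitable signs of the $c_k$, hence all relative signs of the blocks occur. The result follows. $\Box$

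\subsection{The multi-Harnack case}

We recall the following from \cite[Theorem 6.1, Section 8.1 and Corollary 8.2]{GR}. The $k$-th strict transform of $C$ lies at a point $o_k$ with coordinates $(x_k,y_k)$. For $k\ge2$, the axis $x_k=0$ is an exceptional divisor $E_k$. The image of the axis $y_k=0$ is a semi-root $L_k$.

A multi-Harnack smoothing is built by smoothing these strict transforms for $k=g,\dots,1$. At stage $k$ one blows down the previous smoothing, if $k<g$, and replaces the singular point by the chart of a Harnack curve $H_k$. This curve meets $x_k=0$ in $e_{k-1}$ points, and $y_k=0$ in $\b_k-\b_{k-1}$ points ($\b_1$ points if $k=1$). The new non closed component consists of the two end pieces of the previous one, cut at its first and last points on $E_{k+1}$. They are joined by the arc of $H_k$ which carries, in two consecutive groups, all its points on the two axes.

\begin{Pro}\label{multi}
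Every multi-Harnack smoothing is an $\cL$-Harnack smoothing for this system of semi-roots.
\end{Pro}
{\em Proof.} The description above provides arcs $\A_k$ in the required order. For $k\ge2$ we need one more point on $L_k$.

The points of a Harnack curve on a toric divisor all have the same sign. Its real part is mapped injectively onto the boundary of its amoeba \cite{Mik}. So an arc which joins two different divisors ends, on each of them, at the point of the curve nearest to their common corner. Hence the arc of $H_k$ going from $y_k=0$ to $E_k$ ends at the point $P$ nearest to $o_k$, and the other points on $E_k$ lie beyond $P$.

After blowing down, these points become the points of $H_{k-1}$ on its third toric divisor. This divisor has a coordinate $h=y_{k-1}^{a}/x_{k-1}^{b}$, with $a,b>0$, in which $o_k$ is $h=1$. Either all these points have $h>1$ and $P$ has the least value, or all have $0<h<1$ and $P$ has the greatest value. The arc of $H_{k-1}$ issuing from $P$ goes to the axis $h=0$ in the first case, and to the axis $h=\infty$ in the second. In both cases it crosses $h=1$ before it reaches an axis.

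The strict transform of $L_k$ has equation $h=1$, up to terms of higher weight. So the smoothing crosses $L_k$ there when $t_{k-1}$ is small. This crossing survives the later perturbations, and we extend $\A_k$ to contain it. $\Box$

\subsection{Examples}

In the three examples $n=6$, $\b_1=9$, $c_1=1$ and $g=2$. The set $\Lambda_1$ has $19$ points, and the exceptional ones are $(2,2)$, $(4,2)$ and $(4,4)$. So depth $1$ contributes $(16,3)$ to $(N_+,N_-)$.

\begin{Exam}\label{ex1}
The multi-Harnack smoothings of the equisingular branches $(y^2-x^3)^3=x^{10}$ and $(y^2-x^3)^3=-x^{10}$ have different topological types.
\end{Exam}
Here $\eta=\t^9\pm\frac12\t^{11}+\cdots$, so $u_2=\mp1$. We have $\Lambda_2=\{(1,3),(2,6),(2,7)\}$, and only $(1,3)$ is exceptional. Hence $(N_+,N_-)$ is $(17,5)$ for the first branch and $(18,4)$ for the second. Geometrically, the strict transform is an ordinary cusp. Its oval falls inside the horn bounded by $\R C$ in the first case, and outside it in the second.

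\begin{Exam}\label{ex2}
The branch $(y^2-x^3)^3=x^{10}y$ has two topological types of $\cL$-Harnack smoothings.
\end{Exam}
Here $\eta=\t^9+\frac12\t^{14}+\cdots$, so $u_2=-\e$. The set $\Lambda_2$ has six points, and only $(1,3)$ is exceptional. The two signs give $(N_+,N_-)=(17,8)$ and $(21,4)$.

Both arise in the construction of \cite{GR}, which may start from either of the two Harnack smoothings of $y_2^3=x_2^5$. These are related by $(x_2,y_2)\mapsto(-x_2,-y_2)$, a map which exchanges the two sides of the arc. The induction in the proof of \cite[Theorem 8.4]{GR} does not keep track of the sides.

\begin{Exam}\label{sharp}
In Definition \ref{def}, the number $\nu_2=\b_2-\b_1+1$ cannot be replaced by $\b_2-\b_1$.
\end{Exam}
Let $\eta=\t^9+\t^{17}$, so that $\delta=28$, $\nu_2=9$ and $u_2=-1$. The set $\Lambda_2$ has nine points, two of them exceptional. So every $\cL$-Harnack smoothing has $(N_+,N_-)=(18,10)$.

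In the proof of Proposition \ref{rational}, take $z_2>0$ and replace $P_2$ by
\[
\t^8(\t+1)\cdots(\t+8)(\t-T),\qquad T\gg1 .
\]
Choose $z_1$ so that the two definitions of $b_8$ agree. The arcs $\A_0$ and $\A_1$ exist as before, and $\A_2$ can be chosen with eight points on $L_2$. We locate the nodes by the computation of that proof.

The scale $z_1$ contributes $(16,3)$. At the scale $z_2$, the polynomial behaves like $-T\t^8(\t+1)\cdots(\t+8)$. This gives eight nodes, indexed by $0<j<3$ and $8j<3l<16j$. They lie on the side $+1$, except for $(1,3)$ and $(1,5)$. At the scale $Tz_2$, the polynomial behaves like $\t^{16}(\t-1)$, which equals $1$ at $\exp(i\pi/3)$ and $-2$ at $-1$. This gives one node on the side $-1$.

By (\ref{genus}), these $28$ points are solitary nodes and there is no other singular point. Opening them as in Lemma \ref{local}, we get an $M$-smoothing with $(N_+,N_-)=(22,6)$.

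\end{document}
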